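# A short proof that toric ideals need not contain binomial complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattani, Curran and Dickenstein proved that in every dimension at least two, and in every codimension at least three, some toric ideal contains no binomial complete intersection of the same dimension. We give a short proof whose only nontrivial input is Krull's height theorem. It covers all of their examples and replaces both of their quadratic thresholds by linear ones. We also prove their conjecture that every lattice polygon with at least eleven vertices gives an example.

## 1. Statement and background

Let $A$ be an $m\times n$ integer matrix of rank $m$, with columns $a_1,\dots,a_n$ and with $(1,\dots,1)$ in its row space. Its toric ideal is
$$I_A=(x^u-x^w : u,w\in\mathbb N^n,\ Au=Aw)\subset\mathbb C[x_1,\dots,x_n].$$
The *dimension* of $A$ is $d=m-1$. Its *codimension* is $r=n-m$, the height of $I_A$. We do not require the columns to generate $\mathbb Z^m$, since a change of coordinates achieves this without changing $I_A$.

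A *binomial complete intersection in $I_A$* means a binomial ideal $J\subseteq I_A$ of height $r$ that can be generated by $r$ elements. This includes the complete intersection basis ideals of [CCD].

**Theorem 1.** *There is no binomial complete intersection in $I_A$ in either of the following cases.*

*(a) The columns of $A$ are the $n$ vertices of a polytope, and $n\ge 4d+5$.*

*(b) The columns are $a_i=(1,t_i,\dots,t_i^d)$ for integers $t_1<\dots<t_n$, with $r\ge3$ and $n\ge 6r-4$.*

*In particular, such toric ideals exist in every dimension $d\ge2$ and in every codimension $r\ge3$.*

**Previous results.** Cattani, Curran and Dickenstein proved both statements with weaker bounds.

- They proved (a) for $n$ so large that $\binom n{d+2}>2(n-d-1)\binom{n-2}{d}$ [CCD, Theorem 3.1]. This threshold is asymptotic to $2d^2$, and equals $22$ for $d=2$.
- They proved (b) for $n\ge2(r^2-r+1)$ [CCD, Theorem 4.1]. This threshold exceeds ours by $2(r-1)(r-3)\geq 0$.

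I know of no later proof or improvement. Caviglia and Hilmer [CH, Remark 3.1], writing in October 2026, cite [CCD] and use its fourteen-point example.

**What is new.** The proof in [CCD] rests on a characterization of complete intersection basis ideals by mixed submatrices, derived from theorems of Eisenbud–Sturmfels [ES] and Fischer–Shapiro [FS]. For (b), it also uses conformal decomposition into circuits [S, Lemma 4.10], an exchange argument reducing to bases of circuits, and the determinantal formula for circuits. The reduction uses both directions of the characterization.

The proof in Section 2 uses none of these. Part (a) is an edge count in a graph. Part (b) is a count of the zeros of three polynomials, and it applies directly to arbitrary binomials.

Section 3, which is not needed for Theorem 1, proves the following statement. It was conjectured in [CCD, Example 3.3] on the basis of a computer search.

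**Theorem 2.** *If the columns of $A$ are the vertices of a polygon and $n\ge11$, there is no binomial complete intersection in $I_A$.*

The ten-vertex example given there shows that $11$ is best possible.

**Ideas used from elsewhere.** From [CCD] I keep the two families of examples, the observation that in (a) every monomial involves at least two variables, and the idea of looking in (b) for two consecutive coordinates of opposite sign. The deletion procedure in (a) is a standard proof of Turán's theorem [T]; see [HR]. The partial fraction expansion in (b) is the classical description of the kernel of a Vandermonde matrix. All the arguments needed are given in full.

## 2. Proof of Theorem 1

We use Krull's height theorem [E, Theorem 10.2]: *in a Noetherian ring, a proper ideal generated by $s$ elements has height at most $s$.*

Suppose that $J$ is a binomial complete intersection in $I_A$. The binomials in $I_A$ are the scalar multiples of the $x^u-x^w$ with $Au=Aw$. They are homogeneous, so any minimal set of binomial generators of $J$ has $r$ elements. Cancelling the common monomial factor in each generator only enlarges $J$ inside $I_A$. We may therefore assume that
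$$J=(f_1,\dots,f_r),\qquad f_k=x^{v_k^+}-x^{v_k^-},\qquad 0\ne v_k\in\ker_{\mathbb Z}A,$$
where $v^+$ and $v^-$ denote the positive and negative parts of $v$. By Krull's theorem,
$$J\text{ lies in no proper ideal generated by fewer than } r \text{ elements.}\tag{K}$$

**Proof of (a).** Each of the $2r$ monomials $x^{v_k^\pm}$ involves at least two variables, because no vertex is a convex combination of the others. For each monomial, choose two of its variables and join their indices by an edge. This gives a simple graph $G$ on $\{1,\dots,n\}$ with at most $2r$ edges. If $T$ is an independent set of $G$, then $J\subseteq(x_i:i\notin T)$, so $|T|\le m$ by (K).

Repeatedly choose a vertex of minimum degree in the remaining graph and delete it together with its neighbours, until nothing is left. The chosen vertices are independent, so there are at most $m$ steps. If a step deletes $q$ vertices, each of them has degree at least $q-1$ at that moment. The step therefore deletes at least
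$$\binom q2=3q-6+\frac{(q-3)(q-4)}2\ \ge\ 3q-6\tag{1}$$
edges. Summing over the steps gives $2(n-m)=2r\ge3n-6m$. Thus $n\le4m=4d+4$, a contradiction. ∎

**Proof of (b).** Put $F(z)=\prod_i(z-t_i)$. For $0\ne v\in\ker_{\mathbb Z}A$, with coordinates $v(1),\dots,v(n)$, define a nonzero real polynomial $p_v$ by
$$\frac{p_v(z)}{F(z)}=\sum_{i}\frac{v(i)}{z-t_i}=\sum_{j\ge0}\Big(\sum_i v(i)\,t_i^j\Big)z^{-j-1}\qquad(|z|\text{ large}).$$
The terms with $j\le d$ vanish because $Av=0$. Hence $\deg p_v\le n-d-2=r-1$.

We have $v(i)=p_v(t_i)/F'(t_i)$, and the numbers $F'(t_i)$ alternate in sign. So if $p_v$ has no zero in $[t_i,t_{i+1}]$, then $v(i)v(i+1)<0$, and therefore $x^{v^+}-x^{v^-}\in(x_i,x_{i+1})$.

The polynomials $p_{v_1},p_{v_2},p_{v_3}$ have at most $3r-3$ zeros in total. One of the $3r-2$ disjoint intervals
$$[t_1,t_2],\ [t_3,t_4],\ \dots,\ [t_{6r-5},t_{6r-4}]$$
thus contains none of these zeros. If it is $[t_i,t_{i+1}]$, then
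$$J\subseteq(x_i,\,x_{i+1},\,f_4,\dots,f_r).$$
This proper ideal has $r-1$ generators, contradicting (K). ∎

**Existence.** Take $a_i=(1,i,\dots,i^d)$ for $1\le i\le n$. Given $r\ge3$, part (b) applies with $n=6r-4$ and $d=5r-5$. Given $d\ge2$, part (a) applies with $n=4d+5$. Indeed, the coefficients of $(t-i)^2$ define a linear functional that vanishes at $a_i$ and is positive at the other columns, so each $a_i$ is a vertex. This completes the proof of Theorem 1. ∎

## 3. Polygons with at least eleven vertices

We prove Theorem 2. Here $m=3$ and $r=n-3$. Suppose that $J$ is as in Section 2.

Going once around the polygon, the nonzero entries of $v_k$ change sign at least four times. Otherwise its positive and negative vertices would lie on two disjoint arcs of the boundary, and a line would strictly separate them, contrary to $Av_k=0$.

We may therefore choose the two edges coming from $f_k$ to be crossing diagonals, with four distinct endpoints. Call these two edges *partners*. Keeping repetitions, we obtain a multigraph $M$ with exactly $2n-6$ edges. Let $G$ be its underlying simple graph. Then (K) gives two facts:

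1. No four vertices are independent.
2. There is no set $T$ of five vertices such that all edges of $M$ inside $T$ come from a single $f_k$.

The first was shown in Section 2. For the second, such a set would give $J\subseteq(f_k)+(x_i:i\notin T)$, an ideal with $n-4=r-1$ generators.

**Step 1: the vertices split into three cliques, each of size at least three.** This is essentially a small case of Brouwer's refinement of Turán's theorem [B]. We prove it directly.

Run the deletion procedure of Section 2 on $G$. Let $Q_1,Q_2,Q_3$ be the deleted sets in order, padded with empty sets if necessary, and put $q_i=|Q_i|$. Let $c$ be the number of edges of $G$ between different parts. Let $\mu$ be the number of non-adjacent pairs lying in a common part.

When $Q_i$ is deleted, each of its vertices has degree at least $q_i-1$. Each therefore has at least as many neighbours in later parts as it has non-neighbours among the other vertices of $Q_i$. Summing over all vertices gives $c\ge2\mu$.

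Put $\delta=\sum_i(q_i-3)(q_i-4)/2$, a sum of non-negative integers. By (1), the graph $G$ has exactly $3n-18+\delta-\mu+c$ edges. This number is at most $2n-6$, so
$$\delta+\frac c2\ \le\ \delta+c-\mu\ \le\ 12-n\ \le\ 1 .$$

If some $q_i\le2$, then another part has at least five vertices, and so $\delta\ge2$. Hence every $q_i\ge3$. Since $c\le2$, each part contains a vertex with no neighbour outside that part. A non-adjacent pair in one part, together with such a vertex from each of the other two parts, would contradict Fact 1. So every part is a clique.

**Step 2: five vertices violating Fact 2.** For each pair of vertices in a common part, select one edge of $M$ joining them, and call it a *clique edge*. There are at least $3n-18$ clique edges, so $M$ has at most $12-n\le1$ further edges. Let $E$ be the set of endpoints of the further edge, or $E=\varnothing$ if there is none. Renumber the parts so that $Q_1\cap E=\varnothing$.

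The polygon with vertex set $Q_1$ has at least three sides, and the corresponding clique edges have distinct partners. At most two edges of $M$ have endpoint set $E$. Hence some side $s$ has a partner $s'$ whose endpoint set is not $E$. In particular, $s'$ is a clique edge.

A side of a convex polygon crosses no chord of that polygon, so $s'$ lies in another part, say $Q_2$. Choose $w\in Q_3\setminus E$, and let $T$ consist of $w$ and the four endpoints of $s$ and $s'$.

The only clique edges inside $T$ are the partners $s$ and $s'$. The further edge, if there is one, is not inside $T$: it avoids $Q_1$ and $w$, and its endpoint set differs from that of $s'$. This contradicts Fact 2. ∎

## 4. Prescribing both dimension and codimension

The same arguments allow $d\ge2$ and $r\ge3$ to be prescribed simultaneously, apart from finitely many pairs.

**Corollary 3.** *Suppose that $d\ge2$ and $r\ge8$, or that $d\ge10$ and $r\ge3$. Then there is a matrix $A$ of dimension $d$ and codimension $r$ with no binomial complete intersection in $I_A$.*

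*Proof.* If $r\ge8$, let $A_0$ be the matrix of a lattice polygon with $r+3$ vertices, and put $A=\operatorname{diag}(A_0,\mathrm{Id}_{d-2})$. The kernel vectors of $A$ are those of $A_0$ padded with zeros. Adjoining variables does not change the height of an ideal, so the claim follows from Theorem 2 and the reduction at the start of Section 2.

If $3\le r\le7$ and $d\ge10$, take $a_i=(1,t_i,\dots,t_i^d)$ with $t_i=i$ and $n=d+r+1$. In the proof of Theorem 1(b), use all $d+r$ intervals $[t_i,t_{i+1}]$. A zero lies in at most two of them, so each $p_{v_k}$ is zero-free on at least $d+r-2(r-1)=d-r+2$ intervals. Now
$$r(d-r+2)-2(d+r)=(r-2)d-r^2\ \ge\ 1+(r-3)(7-r)\ >\ 0 .$$
Hence three of the $r$ polynomials are zero-free on a common interval. This contradicts (K) as before. ∎

Some exceptional pairs are unavoidable: according to [CCD, Remark 4.2], there is no example with $r=3$ and $n\le11$. The cases $r=3$, $n\in\{12,13\}$, left open there, are not decided here.
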